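# Multi-Agent Path Finding in Continuous Time Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multi-agent path finding in continuous time (MAPF$_R$). Congruent disks traverse the straight edges of a roadmap at unit speed and may wait at its vertices for any real duration. Existing optimal solvers may run forever on unsolvable instances, and it has been open whether a complete algorithm exists.

We prove that none does. Solvability is undecidable for nine disks on a connected, undirected roadmap with rational vertices, whether or not touching counts as a collision. The proof uses four agents whose fixed cyclic order forces them to keep up a minimum pace. Five further agents store real numbers as timing offsets against this pace.

Finally, we give terminating algorithms for two nearby settings: disks with an arbitrarily small overlap tolerance, and convex polygons on roadmaps with rational edge lengths.

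## 1 Introduction

Fleets of automated vehicles are commonly routed along a fixed network of lanes. Classical multi-agent path finding (MAPF) models this by points that move on a graph in discrete steps, and solvability can then be decided in polynomial time [7]. Real vehicles occupy space, and real lanes differ in length. The continuous-time model MAPF$_R$ [3, 13] accounts for both. In its standard form, the agents are congruent disks that move along straight edges at a common speed, and they may wait at vertices for arbitrary durations.

An algorithm is *complete* if it finds a schedule whenever one exists and reports failure otherwise. Optimal solvers for MAPF$_R$ promise only the first half, which is called *solution completeness* [3, 5]. Walker and Sturtevant [14] point out that no complete algorithm is known for the general model. The difficulty is that the offsets between moving agents are real numbers, so a finite roadmap has infinitely many states. We show that this difficulty cannot be overcome.

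**Table 1.** Deciding solvability for $k$ agents on an undirected graph.

| Agents | Timing | Complexity | Reference |
|---|---|---|---|
| points | discrete steps | polynomial | [7] |
| disks | discrete steps | PSPACE-complete | [15] |
| disks or polygons | finitely many rational move and wait durations | decidable | [14] |
| **disks** | **continuous** | **undecidable for $k=9$** | Theorem 10 |
| disks, tolerance $\varepsilon>0$ | continuous | decidable as a gap problem | Theorem 13 |
| convex polygons | continuous, rational edge lengths | decidable | Theorem 14 |

### 1.1 Our contributions

Our main result is a reduction from the halting problem to MAPF$_R$ with nine disks. If the machine halts, there is a schedule in which no two disks even touch. Otherwise, every schedule makes two disks overlap.

In Section 3, we encode halting as the task of keeping five budgets nonnegative along a walk in a graph with weights in $\mathbb{Q}(\sqrt2)$. In Section 4, we realize these budgets geometrically. In Section 5, we deduce that neither a sufficient time horizon nor a sufficient time step can be computed, and we treat the two decidable variants. Table 1 places these results next to earlier ones.

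### 1.2 Related work

Walker, Sturtevant, and Felner [13] studied MAPF with non-unit durations. Andreychuk, Yakovlev, Surynek, Atzmon, and Stern [3] allowed arbitrary waits and proposed Continuous-time Conflict-Based Search. Combrink, Roselli, and Fabian [5] recently repaired its optimality and termination guarantees on solvable instances. Walker and Sturtevant [14] obtain termination on all instances when moves and waits come from a finite set of rational durations.

For disks that move on a roadmap in discrete steps, Agafonov and Yakovlev [1] proved NP-hardness. Zhang, Kamiyama, and Yoshiwatari [15] strengthened this to PSPACE-completeness, the strongest earlier lower bound we know for disks on roadmaps. That model is polynomial for every fixed number of agents, as is the free motion of disks among polygonal obstacles [11].

The closest undecidability result comes from verification. Reachability is decidable for timed automata with rational constants [2], but Miller [8] showed it to be undecidable with algebraic constants. We borrow from that setting the idea of storing a counter in a multiple of an irrational number. A timed automaton, however, has directed transitions, deadlines, and equality tests built in. Our agents may stop or turn back at every vertex, and their only constraint is to stay apart.

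## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. The norm $|\cdot|$ is Euclidean, and $B(s,r)$ is the open disk of radius $r$ around $s$. We often use that rational unit vectors are dense in the unit circle.

**Roadmaps.** A *roadmap* is a finite undirected graph whose vertices are distinct points of $\mathbb{Q}^2$ and whose edges are straight segments. Edges may cross, but agents cannot change edges at a crossing. A roadmap is *clean* if no vertex lies in the relative interior of an edge. In particular, no two of its edges overlap.

**Trajectories.** A *move* traverses one whole edge at unit speed. A *wait* stays at a vertex for a nonnegative real duration. A *trajectory* is a finite sequence of moves and waits that begins at time $0$. After its last move, the agent rests forever.

**Schedules.** Agents are disks of diameter $1$, identified with their centers. A *schedule* gives each agent a trajectory from its start vertex to its goal vertex. It is *feasible* if all pairwise distances are at least $1$ at all times, and *strictly feasible* if they always exceed $1$. Its *makespan* is the time at which the last move ends.

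**Problem statement.** MAPF$_R$ asks whether a given roadmap, with given start and goal vertices, admits a feasible schedule.

**Computational model.** Algorithms are Turing machines. We use that the first-order theory of the reals is decidable [12]. A *two-counter machine* is a finite program on two nonnegative integer counters, both initially zero. An instruction halts, increments a counter, or branches on whether a counter is zero and decrements it if it is not.

**Theorem 1 (Minsky [9]).** *Halting of two-counter machines is complete for the recursively enumerable sets.*

## 3 Budgets with irrational weights

A *budget graph* is a finite directed graph $H$ without cycles of length one or two, in which each arc $e$ has a weight $a(e)\in\mathbb{Q}(\sqrt2)^5$. It has a source $q_{\rm in}$ whose only incident arc $e_{\rm in}$ has weight $0$, and a sink $q_{\rm out}$ whose only incident arc is $e_{\rm out}\ne e_{\rm in}$.

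A *run* is a directed walk $e_0=e_{\rm in},e_1,\dots,e_N=e_{\rm out}$. Its *balances* are $S_n=a(e_0)+\dots+a(e_n)$. The run is *solvent* if $S_n\ge0$ coordinatewise for all $n$. It is *strictly solvent* if $S_n\in(0,1]^5$ for all $n\ge1$.

For rational weights, the existence of a solvent run is the decidable coverability problem for vector addition systems [10]. Irrational weights change this because of the following standard estimates.

**Lemma 2.**
*(a) For an integer $n\neq0$, the distance from $n\sqrt2$ to $\mathbb{Z}$ exceeds $1/(4|n|)$.*
*(b) If $I$ consists of $K$ consecutive integers, then $I\sqrt2+\mathbb{Z}$ meets every open interval of length $9/K$.*

*Proof.* For (a), let $n>0$ and let $m$ be the integer nearest to $n\sqrt2$. Then
$$|n\sqrt2-m|=\frac{|2n^2-m^2|}{n\sqrt2+m}\ge\frac1{2\sqrt2\,n+1/2}>\frac1{4n}.$$

For (b), the denominators $1,2,5,12,\dots$ of the convergents of $\sqrt2$ grow by factors of at most three. So there is a reduced fraction $p/q$ with $K/3<q\le K$ and $|\sqrt2-p/q|<1/q^2$. Let $n_0=\min I$. The numbers $n_0\sqrt2+ip/q$ with $0\le i<q$, together with their integer translates, form a grid of spacing $1/q$. Each grid point is at distance less than $1/q$ from $I\sqrt2+\mathbb{Z}$. This set therefore meets every open interval of length $3/q<9/K$. ∎

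We store a counter $n$ as $n\sqrt2$ modulo $1$. Strict inequalities cannot test this number for zero, so the run guesses a tolerance $z$ and tests only up to $z$. The fifth budget verifies that the guess was small enough.

**Theorem 3.** *From a two-counter machine one can compute a budget graph that has a strictly solvent run if the machine halts, and no solvent run otherwise.*

*Proof.* **Removing nonzero tests.** Following Minsky, encode the counter values $b,b'$ as $n=2^b3^{b'}$. Let the *rule* $(p,r,p',r')$ replace $n=py+r$ by $p'y+r'$, where $y\ge0$ is an integer. For the appropriate $p\in\{2,3\}$, an increment is the rule $(1,0,p,0)$. A branching instruction has the rule $(p,0,1,0)$ for its nonzero branch and the rules $(p,r,p,r)$, $0<r<p$, for its zero branch. Exactly one of these applies.

We execute a nondeterministically chosen rule on two *integer* counters $(n_1,n_2)=(n,0)$:

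1. Subtract $r$ from $n_1$.
2. Add $(-p,1)$ any number of times. Test $n_1=0$.
3. Add $(p',-1)$ any number of times. Test $n_2=0$.
4. Add $r'$ to $n_1$.

The tests can be passed exactly if the rule applies, and the result is then $(p'y+r',0)$.

**A program on real registers.** Take registers $x_1,x_2,z$, initially zero. The program may add constants to them, and it may test $\Phi\ge t$ for a constant $t$ and one of the five forms
$$\Phi\in\{z+x_1,\ z-x_1,\ z+x_2,\ z-x_2,\ x_1-37z\}.$$
A failed test ends the execution unsuccessfully. We use three subroutines.

- An *audit* tests $z+x_1\ge-\frac12$ and $z-x_1\ge-\frac12$. It then tests one of $z-x_1\ge0$ and $x_1-37z\ge0$, chosen nondeterministically.
- To change $n_b$ by $\pm1$, add $\pm\sqrt2$ to $x_b$, and then add $1$ or $-1$ to $x_b$ any number of times. If $b=1$, perform an audit. Thus $x_b\equiv n_b\sqrt2\pmod 1$.
- To test $n_b=0$, test $z+x_b\ge0$ and $z-x_b\ge0$.

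The program first adds any sequence of the numbers $\pm1,\pm\sqrt2$ to $z$. It tests $x_1-37z\ge-\frac14$, which means $z\le1/148$, and performs an audit. It then increments $n_1$ and executes the machine, making all counter changes in unit steps.

**Successful executions are correct.** Consider a zero test in an execution that passes all tests. So far, $n_1$ has taken some $K$ consecutive values, including $0$. For each of them, an audit found a representative $x_1\notin(z,37z)$ with $|x_1|\le\frac12+z$.

Suppose that $z>0$. Since $x_1+1\ge\frac12-z\ge37z$ and $x_1-1<z$, no other representative lies in $(z,37z)$ either. Lemma 2(b) gives $36z<9/K$. Hence $z<1/(4K)$, which also holds if $z\le0$. By Lemma 2(a), the tested counter is zero or exceeds $K$ in absolute value.

The second case is impossible. Clearly $|n_1|<K$. At a test of $n_2$, its value is, by induction, the difference of the iteration counts in steps 2 and 3. Both counts are below $K$, because $n_1$ changes monotonically in each loop. So all zero tests are correct, and the program reaches its halting instruction only if the machine halts.

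**Halting gives strict tests.** Suppose that the machine halts, and let $K$ bound $n_1$ in the correct simulation. Choose $z\in\mathbb{Z}[\sqrt2]$ with $0<z<1/(148K)$. After each addition of $\pm\sqrt2$ to a register, return that register to $(-\frac12,\frac12)$. All registers then stay in $[-2,2]$, and $x_b=0$ whenever $n_b=0$. At each audit, Lemma 2(a) gives $x_1\le0$ or $x_1>1/(4K)>37z$. Thus every test is passed strictly.

**The graph.** Let $H$ be the flow chart of the program, with one coordinate per form $\Phi$. After $e_{\rm in}$, one arc adds $\frac12$ to every coordinate. Register updates are weighted so that the balance of $\Phi$ remains $(100+\Phi)/200$. A test $\Phi\ge t$ subtracts $(100+t)/200$ from this coordinate and then adds it back. Halting instructions lead to $e_{\rm out}$, and short cycles are subdivided by arcs of weight zero.

A solvent run passes all tests. The execution above has $|\Phi|\le76$ throughout and passes all tests strictly, so its run is strictly solvent. ∎

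## 4 Undecidability for nine disks

Fix a budget graph $H$. Our instance has one *walker*, three *pacers*, and five *checkers*.

The walker and the pacers travel around a large triangle, each corner of which holds only one agent. An arriving agent forces the occupant onto the next side, where it cannot stop, so it displaces the next occupant in turn. This imposes deadlines on the walker. In each lap, the walker chooses an arc of $H$ and passes close to each checker, which must then be near a specific vertex. The time that checker $i$ has to spare represents the $i$th balance.

### 4.1 Building the roadmap

We first show how to draw paths of prescribed length.

**Lemma 4.** *Let $p\ne q$ be vertices of a clean roadmap in the closure of an open convex set $U$. They can be joined through $U$ by a path of two edges, with lengths in $\mathbb{Q}$ and $\mathbb{Q}\sqrt2$, respectively. At any later stage, this path can be lengthened within $U$ by $A+A'\sqrt2$, for any rationals $A,A'\ge0$. Both operations keep the roadmap clean.*

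*Proof.* Take a point of $U$ that lies on no line through two vertices. Perturb the line joining it to $p$ so that it has a rational unit direction vector. Perturb the line joining it to $q$ so that it has direction $(b-b',b+b')$ for a rational unit vector $(b,b')$. The two lines meet in a nearby rational point, which we use as the bend.

To lengthen an edge with vector $D$, take a small disk in $U$ that meets this edge and nothing else. Inside it, insert $n$ disjoint rectangular teeth with height vector $tD^\perp$, where $t$ is a small positive rational. This adds $2nt|D|$, which can be any positive rational multiple of $|D|$. ∎

We call such a path a *connector*. Let $\kappa=10^{-3}$ and $\delta=\kappa/100$. Let $L$ be a large integer, fixed last, and put $P=(2+\sqrt2)L$. Apart from the lengthening of connectors, all choices near a corner are made relative to that corner and do not depend on $L$. A *local constant* is a number in $\mathbb{Q}(\sqrt2)$ that does not depend on $L$. Terms written $O(1)$ may depend on $H$, but not on $L$.

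**The ring.** Let $Q$ be the convex polygon with boundary $u_0v_0u_1v_1u_2v_2$, given below. Corners and sides are indexed modulo $3$.

| $c$ | $u_c$ | $v_c$ | $d_c$ | $\nu_c$ | $\nu_c\cdot d_{c-1}$ | $\nu_c\cdot d_c$ |
|---|---|---|---|---|---|---|
| $0$ | $(0,\frac45)$ | $(0,0)$ | $(1,0)$ | $(\frac35,-\frac45)$ | $\frac45$ | $\frac35$ |
| $1$ | $(L,0)$ | $(L+\frac7{10},\frac7{10})$ | $\frac1{\sqrt2}(-1,1)$ | $(\frac35,\frac45)$ | $\frac35$ | $\frac1{5\sqrt2}$ |
| $2$ | $(\frac{24}{25},L+\frac{11}{25})$ | $(0,L+\frac{11}{25})$ | $(0,-1)$ | $(-\frac{24}{25},-\frac7{25})$ | $\frac{17}{25\sqrt2}$ | $\frac7{25}$ |

*Side* $c$ leads from $v_c$ to $u_{c+1}$ in direction $d_c$. The point $v_c$ is the foot of the perpendicular from $u_c$ to this side, and $|u_c-v_c|<0.99$. The unit vector $\nu_c$ leads from $u_c$ to the point of side $c$ at distance $\nu_c\cdot d_c$ from $v_c$.

The pacers' graph consists of the three sides, called *main lanes*, and a connector from each $u_c$ to $v_c$ within distance $\kappa/4$ of the segment $u_cv_c$. Pacer $j\in[3]$ has start and goal $v_{j-1}$.

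**Lanes and gates.** The walker has its own lanes. For every node $q$ of $H$, it has a lane $E(q)$ along side $2$. For every arc $e$, it has lanes $E(e,0)$ and $E(e,1)$ along sides $0$ and $1$.

To draw a lane along side $c$, choose a new rational unit vector $\nu\ne\nu_c$ close to $\nu_c$. The lane is a single edge on the line $u_c+\nu+\mathbb{R}d_c$. It starts at the foot of the perpendicular from $u_c$ and ends on the line $u_{c+1}+\mathbb{R}d_{c+1}$. We choose $\nu$ so close to $\nu_c$ that these endpoints are within $\kappa/4$ of $v_c$ and $u_{c+1}$.

Let $E$ and $E'$ be lanes along sides $c-1$ and $c$, at least one of them a main lane. Let $u$ be the end of $E$ and $v$ the start of $E'$. Then $E'$ contains a rational point $g=u+\nu$ with $|\nu|=1$. Here $\nu$ is the vector that defines $E'$ if this is a lane of the walker, and $\nu=\nu_c$ otherwise. We have
$$|u-v|<1,\qquad \nu\cdot d_c>0,\qquad |g-v|\,(\nu\cdot d_{c-1}-\nu\cdot d_c)>\tfrac1{20}.\tag{1}$$
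For two main lanes, this follows from the table. For the other pairs, it follows by continuity if the defining vectors are close enough to the $\nu_c$.

We call $g$ the *gate* of $(E,E')$. By (1), all points of $E'$ before the gate are at distance less than $1$ from $u$. Let $\lambda(E,E')$ be the distance from the gate to the end of $E'$.

We keep only the second half of $E(q_{\rm in})$ and the first half of $E(q_{\rm out})$. The two midpoints are the walker's start and goal.

**Spikes and stems.** Checker $i\in[5]$ has a corner $c_i$ and a direction $\mu_i$:

| $i$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|
| $c_i$ | $0$ | $0$ | $1$ | $2$ | $2$ |
| $\mu_i$ | $(-1,0)$ | $(0,-1)$ | $(1,0)$ | $(-1,0)$ | $(0,1)$ |

Its *site* is $s_i=v_{c_i}+(1+\kappa)\mu_i$. Since $v_{c_i}$ is extreme in $Q$ in direction $\mu_i$, the site has distance $1+\kappa$ from $Q$.

For each $i$ and each arc $e$, choose a new rational unit vector close to $\mu_i$. The *frame* of $(i,e)$ is the positively oriented orthonormal frame with origin $s_i$ and this vector as its first axis. We define two objects in it.

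- The *spike* belongs to the walker. It consists of two edges that join the *probe* $p_{i,e}=(\delta-1,0)$ to the two *feet* $p_{i,e}-\frac{\kappa}{50}(24,\pm7)$.
- The *stem* belongs to checker $i$. It is the edge $\{(\delta,0)+t(\frac35,\frac45):-\frac{3\delta}5\le t\le w\}$, for a small rational $w\in(0,\delta/2]$ common to all stems. Its ends are the *base* and, at $t=w$, the *leaf*. The part with $t\ge0$ is the *tip*.

If the first axis were exactly $\mu_i$, the feet would have offset $(0.53\kappa,\pm0.14\kappa)$ from $v_{c_i}$, and the probe would have offset $(1.01\kappa,0)$. We may therefore assume that the feet lie in $B(v_{c_i},3\kappa/4)$ and the probes in $B(v_{c_i},2\kappa)$. As the directions at a common corner are perpendicular, we may also assume that spikes for different checkers are disjoint, and that the spikes for checker $i$ have distance at least $1+\kappa/4$ from all other sites.

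The drawing so far is clean. Lanes are pairwise disjoint and avoid all spikes and stems. The stems of one checker are rotated copies of each other about its site, as are its spikes, and the distance from the site is strictly monotone along each of their edges. So no endpoint lies inside another edge. The endpoints are distinct because the rotation angles are small and distinct.

**Routes.** For each arc $e=(q,q')$, we join the lanes $E(q),E(e,0),E(e,1),E(q')$ in this order by three *routes*, one per corner. The route $(e,c)$ leads from the end $u$ of one lane to the start of the next, and has three parts.

1. A connector leads from $u$ to a new vertex in the half-disk $\{x\in B(u,\kappa/2):\nu_c\cdot(x-u)<0\}$. It runs through this half-disk and is lengthened by $2L$.
2. A connector within distance $3\kappa/4$ of the segment $u_cv_c$ leads to a foot of the first spike $(i,e)$ with $c_i=c$.
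3. The route passes through the one or two spikes $(i,e)$ with $c_i=c$ and continues to the next lane, using connectors in $B(v_c,3\kappa/4)$.

Each route is longer than $2L$, and its length is $2L$ plus a local constant.

**Nominal times.** A run $e_0,\dots,e_N$ defines a sequence $E_0,\dots,E_M$ of walker lanes with $M=3(N+1)$, from $E(q_{\rm in})$ to $E(q_{\rm out})$. Put $F_{4m}=E_m$. For $0<j<4M$ with $4\nmid j$, let $F_j$ be the main lane on side $j-1$. Thus $F_j$ always points towards corner $j$. Define
$$\lambda_j=\lambda(F_j,F_{j+1})\quad(j\le4M-2),\qquad T_j=\lambda_0+\dots+\lambda_{j-1}.$$
Any three consecutive $\lambda_j$ sum to $P$ plus a local constant.

Let $\alpha_i$ be the length of route $(e_{\rm in},c_i)$ up to the probe $p_{i,e_{\rm in}}$. Let $\beta_i(e)$ be the length from $p_{i,e}$, along its route and the following lane, to the gate on that lane. With $j(i,n)=4(3n+c_i)$, define
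$$\sigma_{i,0}=T_{j(i,0)}+\alpha_i,\qquad \sigma_{i,n}=T_{j(i,n)+3}-\beta_i(e_n)\quad(n\ge1).$$
Informally, $\sigma_{i,0}$ is the earliest time for the first probe, and $\sigma_{i,n}$ is the deadline for a later one.

The difference $\sigma_{i,n+1}-\sigma_{i,n}$ involves only lanes and routes determined by $e_n$ and $e_{n+1}$, and $n=0$ exactly if $e_n=e_{\rm in}$. The same expression therefore defines a number $\Delta_i(e,e')$ for every pair of consecutive arcs. Up to a local constant, it equals $4P$ if $e\ne e_{\rm in}$, and $5P-2L$ if $e=e_{\rm in}$.

**Links.** For each $i$ and all consecutive arcs $e,e'$, join the bases of stems $(i,e)$ and $(i,e')$ by a connector in $B(s_i,\delta)$, called a *link*. Lengthen it so that the path from leaf to leaf has length
$$\ell_i(e,e')=\Delta_i(e,e')-w\,a_i(e')+\begin{cases}2w&\text{if }e=e_{\rm in},\\0&\text{otherwise.}\end{cases}$$
Up to a local constant, this is $8L+4\sqrt2L$ or $8L+5\sqrt2L$, so Lemma 4 applies for large $L$. Two stems share at most one link, and any two links together are longer than any single one. Hence $\ell_i(e,e')$ is the distance between the two leaves in the checker's graph. Along every run, the $i$th balance $S_{n,i}$ satisfies
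$$\sum_{r<n}\ell_i(e_r,e_{r+1})=\sigma_{i,n}-\sigma_{i,0}+2w-wS_{n,i}\qquad(n\ge1).\tag{2}$$
Checker $i$ starts at the leaf of $(i,e_{\rm in})$. Its goal is the leaf of $(i,e_{\rm out})$.

**Observation 5.** *For small enough $w$, independent of $L$, the following hold.*
*(a) Every point of checker $i$'s graph at distance at least $1$ from $p_{i,e}$ lies on the tip of stem $(i,e)$.*
*(b) Checker $i$'s graph has distance more than $1$ from all other agents' graphs, except for the spikes $(i,e)$.*

*Proof.* In the frame of $(i,e)$, the disk $B(p_{i,e},1)$ contains the closure of $B(s_i,\delta)$, except for the point $(\delta,0)$. So it contains all links, the part $t<0$ of stem $(i,e)$, and the part $t\le0$ of each other stem of checker $i$. Since it is open, it contains those other stems entirely if $w$ is small. This proves (a).

For (b), checker $i$'s graph lies within $3\delta/2$ of $s_i$, and distinct sites are more than $\sqrt2$ apart. Apart from spikes, the graphs of the walker and the pacers lie within $3\kappa/4$ of $Q$. These parts, like the spikes for other checkers, have distance at least $1+\kappa/4>1+3\delta/2$ from $s_i$. ∎

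**Hubs.** To make the roadmap connected, add vertices $o_1\in B(s_1,\delta)$ and $o_2\in B(s_2,\delta)$, each on no line through two earlier vertices. Join $o_2$ to one vertex in each component of checker 1's graph. Join $o_1$ to $o_2$ and to one vertex in each remaining component.

The resulting roadmap is clean and connected. All requirements on the small choices and on $L$ are finitely many decidable conditions, so the instance can be computed from $H$.

### 4.2 From schedules to runs

**Lemma 6.** *No feasible schedule uses an edge incident to a hub.*

*Proof.* Suppose that checker 1 or checker 2 uses such an edge, and consider the first time that one of them completes such a move. Until then, both remain in the convex hull of $B(s_1,2\delta)\cup B(s_2,2\delta)$. Their projections onto the line $s_1s_2$ thus differ by more than $\frac12$ and keep their order. This rules out checker 1 arriving at $o_2$, and checker 2 arriving at $o_1$.

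Hence checker 1 stays in $B(s_1,2\delta)$, where it blocks $o_1$. Every hub edge available to the remaining agents leads to $o_1$. ∎

The next lemma is the core of the reduction. It derives exact deadlines from the cyclic order of four agents, whatever waits and reversals they make.

**Lemma 7.** *For every feasible schedule, there are a run $e_0,\dots,e_N$ and times $\tau_{i,n}$ at which the walker is at $p_{i,e_n}$, such that*
$$\tau_{i,n+1}-\tau_{i,n}>L\qquad\text{and}\qquad\tau_{i,n}-\tau_{i,0}\le\sigma_{i,n}-\sigma_{i,0}.$$

*Proof.* **Cyclic order.** Map the graphs of the walker and the pacers continuously to $\mathbb{R}/3\mathbb{Z}$. Routes and connectors at corner $c$ go to $c$. Lanes along side $c$ go affinely to $[c,c+1]$, and the two half lanes go to the corresponding halves. Points with the same image are at distance less than $1$. Indeed, on lanes their distance is at most $\kappa/2$, and at a corner it is less than $0.99+4\kappa$.

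Number the walker $0$. Lift the images of agents $0,\dots,3$ to continuous real functions $\theta_0,\dots,\theta_3$ of time, with initial values $-\frac12,0,1,2$. Put $\theta_{j+4}=\theta_j+3$, so that $\theta_j$ describes agent $j\bmod4$. Two agents never have the same image, so
$$\theta_j(t)<\theta_{j+1}(t)\quad\text{for all }j\ge0\text{ and all }t.$$
Moreover, $\theta_{j+1}(0)\le j$ for all $j\ge0$.

**Forced moves.** We define lanes $F_j$ and times $f_j$ such that, at time $f_j$, agent $j\bmod4$ is at the end of $F_j$ and $\theta_j=j$. The walker's first move traverses $F_0=E(q_{\rm in})$; let it end at time $f_0$.

Given $f_j$, we have $\theta_{j+1}(f_j)>j$. Consider the first move that takes $\theta_{j+1}$ above $j$. It begins before $f_j$ and runs forward on a lane $F_{j+1}$ along side $j$. At time $f_j$, either this move is complete, or its agent is on $F_{j+1}$ at distance at least $1$ from the end of $F_j$. In both cases, the move has reached the gate of $(F_j,F_{j+1})$ by time $f_j$.

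If $F_{j+1}=E(q_{\rm out})$, we stop. Otherwise, let $f_{j+1}$ be the time at which the move ends. Then
$$f_{j+1}\le f_j+\lambda(F_j,F_{j+1}).\tag{3}$$
Trajectories are finite, so the process does stop.

**The walker follows a run.** Write $E_m=F_{4m}$. The walker is at the end of $E_m$ at time $f_{4m}$. Its move on $E_{m+1}$ comes later and reaches the gate by time $f_{4m+3}$. By (3),
$$f_{4m+3}-f_{4m}\le P+O(1)<4L.$$
The moves in between contain, as a subsequence, a simple path from the end of $E_m$ to the start of $E_{m+1}$. This path consists of whole lanes and whole routes. Lanes are pairwise disjoint and each route is longer than $2L$, so it contains exactly one route.

That route joins $E_m$, along side $m-1$, to $E_{m+1}$, along side $m$. It is therefore a route at corner $m$, traversed forward. By the construction of the routes, $E_0,E_1,\dots$ is the lane sequence of a run $e_0,\dots,e_N$. The lanes $F_j$ agree with those of Section 4.1.

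**Probe times.** Let $\tau_{i,n}$ be the time at which the path for $m=3n+c_i$ reaches $p_{i,e_n}$. The walker traverses three lanes between $\tau_{i,n}$ and $\tau_{i,n+1}$, which gives the first inequality. Furthermore,
$$\tau_{i,0}\ge f_{j(i,0)}+\alpha_i\qquad\text{and}\qquad\tau_{i,n}\le f_{j(i,n)+3}-\beta_i(e_n).$$
Summing (3) gives $f_{j'}-f_j\le T_{j'}-T_j$ for $j\le j'$. The second inequality follows. ∎

**Lemma 8.** *If there is a feasible schedule, then $H$ has a solvent run.*

*Proof.* Take the run from Lemma 7 and fix $i$. By Observation 5(a), checker $i$ is on the tip of stem $(i,e_n)$ at time $\tau_{i,n}$. It cannot stop or turn inside an edge, so it is at the leaf at some time $t_n$ with $|t_n-\tau_{i,n}|\le w$. These times increase with $n$, and hence $t_{n+1}-t_n\ge\ell_i(e_n,e_{n+1})$. We obtain
$$\sum_{r<n}\ell_i(e_r,e_{r+1})\le t_n-t_0\le\tau_{i,n}-\tau_{i,0}+2w\le\sigma_{i,n}-\sigma_{i,0}+2w.$$
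By (2), $S_{n,i}\ge0$. ∎

### 4.3 From runs to schedules

For the converse, we let the ring advance slightly faster than (3) demands. Whenever two agents come close, we separate them along one fixed direction.

**Lemma 9.** *If $H$ has a strictly solvent run, then there is a strictly feasible schedule.*

*Proof.* Fix such a run, with its lanes $F_0,\dots,F_{4M}$. Let $A_0$ be the length of the half lane $F_0$, and put $A_j=A_0+T_j-j\eta$ for a small $\eta>0$.

**The walker and the pacers.** For $0\le j<4M$, agent $j\bmod4$ arrives at the end of $F_j$ at time $A_j$. Agent $(j+1)\bmod4$ passes the gate of $(F_j,F_{j+1})$ at time $A_j-\eta$. These requirements agree, since $A_{j+1}=A_j-\eta+\lambda_j$. Between two of its lanes, an agent spends time $P\pm O(1)$ at a corner, as follows.

- A pacer waits at $u_c$ for time $2L$, walks to $v_c$, and waits there. It does the same after its last arrival.
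- For the arc $e_0$, the walker traverses each route at once and waits at its end.
- For all later arcs, the walker waits only at the first foot on each route.

Since $3\mid M$, the last arrival of pacer $j$ is at corner $j-1$. So all four agents reach their goals.

Consider the window $|t-A_j|\le L/4$, and let $c=j\bmod3$. Call agent $j\bmod4$ the *follower* and agent $(j+1)\bmod4$ the *leader*. Both are within $L/4+O(1)$ of corner $c$, and the other two agents are at the other two corners. Let $u,v,g,\nu$ be as in (1) for $(F_j,F_{j+1})$. Write $x=A_j-t$, and let $D$ be the inner product of $\nu$ with the vector from the follower to the leader. There are three cases.

- The leader has not yet entered $F_{j+1}$. Then $x\ge|g-v|$. Since $2L+O(1)<P-L/4$, the leader is within $3\kappa$ of $v$. By (1),
$$D\ge1-|g-v|\,\nu\cdot d_c+x\,\nu\cdot d_{c-1}-3\kappa>1+\tfrac1{20}-3\kappa>1.$$
- The leader is on $F_{j+1}$ and $x\ge0$. Then
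$$D=1+\eta\,\nu\cdot d_c+x\,(\nu\cdot d_{c-1}-\nu\cdot d_c)>1.$$
- We have $x<0$. Then the leader is beyond $g$. The follower is either a pacer resting at $u$, or the walker in its half-disk, in which case $\nu=\nu_c$. Again $D>1$.

Outside these windows, three agents are at distinct corners and the fourth is at distance at least $L/4-O(1)$ from all corners. Hence the four agents always have pairwise distance more than $1$.

**The checkers.** Choose $\eta'>0$ smaller than every $wS_{n,i}$ with $n\ge1$. Checker $i$ leaves its start at time $A_0+\sigma_{i,0}-w+\eta'$. Without waiting, it visits the leaves for $e_1,\dots,e_N$ along the links. By (2), it reaches the leaf for $e_n$ at time
$$A_0+\sigma_{i,n}+w-wS_{n,i}+\eta'.$$
Since $0<S_{n,i}\le1$, each of these times, including the initial departure, differs from the corresponding $A_0+\sigma_{i,n}$ by less than $w$.

As $\eta\to0$, the time at which the walker passes $p_{i,e_n}$ in lap $n$ tends to $A_0+\sigma_{i,n}$. The run is finite. So for small $\eta$, checker $i$ is on stem $(i,e)$ with parameter $t>0$ whenever the walker is at $p_{i,e}$.

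By Observation 5(b), it remains to check the passages through spikes. Use the frame of $(i,e)$, and let the walker pass the probe at time $\tau$. At that time, the checker's first coordinate exceeds the walker's by more than $1$. At time $\tau\pm x$ during the passage, the walker's first coordinate is smaller than at time $\tau$ by exactly $24x/25$.

We bound the corresponding decrease for the checker. For $x\le\delta/2$, it is still on the stem, so the decrease is at most $3x/5$. For larger $x$, the decrease is at most $x-\delta/5$. It is also at most $3\delta$, which bounds the diameter of the checker's drawing. Since
$$\min\{x-\delta/5,\ 3\delta\}\le\tfrac{15}{16}x\le\tfrac{24}{25}x,$$
the first coordinates differ by more than $1$ throughout the passage. ∎

We can now state our main result.

**Theorem 10.** *From a two-counter machine one can compute an instance of MAPF$_R$ with nine agents on a clean, connected roadmap such that:*

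1. *if the machine halts, there is a strictly feasible schedule;*
2. *if it does not halt, there is no feasible schedule.*

*The existence of a feasible schedule and the existence of a strictly feasible schedule are both complete for the recursively enumerable sets. In particular, MAPF$_R$ has no complete algorithm.*

*Proof.* The two claims follow from Theorem 3 and Lemmas 8 and 9, and hardness follows from Theorem 1. For membership, enumerate the finite edge sequences of all agents. For each choice, the existence of suitable departure times is a first-order sentence over the reals, and hence decidable. ∎

## 5 Consequences and decidable variants

### 5.1 Horizons and time steps

A common way to handle continuous time is to discretize it. Call a schedule *$h$-step* if all of its moves begin at multiples of $h$.

**Lemma 11.** *Given a rational $h>0$, one can decide whether a collision-free $h$-step schedule exists, and find one if so. This holds for disks of rational diameter and for convex polygons with rational vertices.*

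*Proof.* At a multiple of $h$, an agent is described by its vertex, or by its directed edge and the number of steps since it entered that edge. There are finitely many such joint states. Whether one step between two states is collision-free is a first-order sentence over the reals. It remains to search a finite graph. ∎

**Corollary 12.** *Even for nine agents, no algorithm computes, for each instance, either of the following:*
*(a) a number that bounds the optimal makespan if the instance is solvable;*
*(b) a rational $h>0$ such that a feasible $h$-step schedule exists if the instance is solvable.*

*Proof.* A bound on the makespan bounds the number of moves, which makes the enumeration in Theorem 10 finite. A time step would allow us to apply Lemma 11. Either would decide solvability. ∎

### 5.2 Disks with a tolerance

**Theorem 13.** *Given an instance and a rational $\varepsilon\in(0,1)$, one can either compute a schedule in which all distances are at least $1-\varepsilon$, or correctly report that no feasible schedule exists.*

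*Proof.* Let all edge lengths lie between the positive rationals $\ell^-$ and $\ell^+$. Put $\gamma=\varepsilon/(2\ell^+)$ and $h=\gamma\ell^-$. In a feasible schedule, replace each departure time $t$ by the first multiple of $h$ that is at least $(1+\gamma)t$.

A move that occupied $[t,t+\ell]$ now lies within $[(1+\gamma)t,(1+\gamma)(t+\ell)]$, since $h\le\gamma\ell$. So we obtain valid trajectories. Each agent's new position at any time $(1+\gamma)t'$ is within $\gamma\ell^+=\varepsilon/2$ of its old position at time $t'$. Thus every solvable instance has an $h$-step schedule for disks of diameter $1-\varepsilon$, and Lemma 11 applies. ∎

### 5.3 Polygonal agents and rational lengths

Our last result combines two known tools. As de Berg, Gudmundsson, Kramer, Rieck, and Wong [4] do for robot positions, we use an arrangement of pairwise constraints on whose faces feasibility is constant. We then round within a face, as in the digitization of Henzinger, Manna, and Pnueli [6].

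**Theorem 14.** *Solvability is decidable if the agents are translating convex polygons with rational vertices, touching is allowed, and all edge lengths are rational.*

*Proof.* Take a feasible schedule and cut it off at its makespan. Fix its sequences of moves and waits, and regard their start and end times $t_a$, including time $0$, as variables.

For two moves, the differences of starting times that cause an overlap form an interval with rational endpoints. For a move and a wait, the moving agent overlaps a body resting at the vertex during a subinterval of its move, again with rational endpoints. For two waits at overlapping positions, only the order of their start and end times matters. There are finitely many such endpoints over the whole instance, and they can be computed. Choose a rational $h>0$ such that all of them, and all edge lengths, lie in $h\mathbb{Z}$.

Validity and feasibility are then constant on each face of the arrangement of hyperplanes $t_a-t_b\in h\mathbb{Z}$. Rounding every $t_a$ down to a multiple of $h$ gives a point in the closure of the same face. The conditions on durations are closed. So is feasibility, because an overlap of interiors persists under small changes of the times. The rounded schedule is therefore a feasible $h$-step schedule, and Lemma 11 applies. ∎

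## 6 Conclusion

We showed that continuous-time path finding is undecidable for nine congruent disks. An exact solver for arbitrary roadmaps can therefore be solution complete, but never complete. Termination can be recovered by allowing a tolerance, or by using polygonal agents and rational edge lengths.

Several questions remain. We do not know the smallest number of disks for which the problem is undecidable. Our roadmaps also have crossing edges and edges of very different lengths, so the reduction does not cover crossing-free roadmaps or subgraphs of the eight-neighbor grid. The latter are a natural next case, since their edge lengths $1$ and $\sqrt2$ are exactly the two constants used in Section 3.

## References

[1] A. Agafonov and K. Yakovlev. Multi-agent path finding for large agents is intractable. arXiv:2505.10387, 2025.

[2] R. Alur and D. L. Dill. A theory of timed automata. *Theoretical Computer Science* 126, 1994.

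[3] A. Andreychuk, K. Yakovlev, P. Surynek, D. Atzmon, and R. Stern. Multi-agent pathfinding with continuous time. *Artificial Intelligence* 305, 2022.

[4] S. de Berg, J. Gudmundsson, P. Kramer, C. Rieck, and S. Wong. Simplified algorithms and improved bounds for motion planning. arXiv:2603.16510, 2026.

[5] A. Combrink, S. F. Roselli, and M. Fabian. Optimal multi-agent path finding in continuous time. arXiv:2508.16410, 2025.

[6] T. A. Henzinger, Z. Manna, and A. Pnueli. What good are digital clocks? In *ICALP*, 1992.

[7] D. Kornhauser, G. Miller, and P. Spirakis. Coordinating pebble motion on graphs, the diameter of permutation groups, and applications. In *FOCS*, 1984.

[8] J. S. Miller. Decidability and complexity results for timed automata and semi-linear hybrid automata. In *HSCC*, 2000.

[9] M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[10] C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6, 1978.

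[11] J. T. Schwartz and M. Sharir. On the piano movers' problem: III. Coordinating the motion of several independent bodies. *International Journal of Robotics Research* 2, 1983.

[12] A. Tarski. *A Decision Method for Elementary Algebra and Geometry*. University of California Press, 1951.

[13] T. T. Walker, N. R. Sturtevant, and A. Felner. Extended increasing cost tree search for non-unit cost domains. In *IJCAI*, 2018.

[14] T. T. Walker and N. R. Sturtevant. On the completeness of conflict-based search: temporally-relative duplicate pruning. arXiv:2408.09028, 2024.

[15] M. Zhang, N. Kamiyama, and K. Yoshiwatari. PSPACE-completeness of multi-agent path finding for large agents. arXiv:2608.12955, 2026.
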